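\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Intrinsically localized chaos: existence in damped lattices and absence in Hamiltonian Klein--Gordon lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exponentially localized chaos has been observed numerically in forced and damped lattices, and conjectured to be impossible in Hamiltonian ones. We prove theorems on both sides. A weakly coupled chain has a localized, finite-dimensional attractor of positive entropy whenever the single oscillator has a stable cycle and an attractor of positive entropy, hyperbolic or not. We verify these conditions for the ac-driven Josephson junction ladder. In a Hamiltonian Klein--Gordon lattice, for any on-site potential, coupling strength and lattice dimension, we show that no such invariant set exists. More generally, two exponentially localized solutions never approach each other exponentially fast, and the Lyapunov exponent measured within a localized invariant set is never positive.
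\end{abstract}

A lattice of identical nonlinear oscillators can keep a periodic motion confined to a few sites for ever, with no defect to pin it. The existence of these \emph{discrete breathers} is a theorem, both in Hamiltonian \cite{MA} and in dissipative \cite{SM} lattices; see \cite{FG} for a review. Mart\'{\i}nez, Flor\'{\i}a, Falo and Mazo \cite{MFFM} found numerically that, with forcing and damping, the confined motion can also be chaotic (see also \cite{BP}). They left two problems open. One was to prove this for realistic oscillators, whose strange attractors are not uniformly hyperbolic. The other was their conjecture that Hamiltonian lattices have no exact solutions of this kind, although long chaotic transients occur there \cite{CDRT}.

To state these problems precisely, let $x_i$ be the state of site $i$, let $b$ be the state of the uniform background, and let $F$ be the stroboscopic map (the time-one map if there is no forcing). We call a compact $F$-invariant set \emph{localized} if $|x_i-b|\le Ae^{-\delta|i|}$ on it, for some $A,\delta>0$. We call it a \emph{chaotic breather} if it also has finite box-counting dimension and positive topological entropy. On a localized set the $\ell^2$ and $\ell^\infty$ distances agree up to a logarithmic factor, so either may be used.

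In this letter we prove that chaotic breathers exist in damped chains under the coexistence hypothesis proposed in \cite{MFFM}, and that they do not exist in Hamiltonian Klein--Gordon lattices. We begin with the Josephson ladder, go on to the general continuation theorem behind it, and end with the Hamiltonian case, which requires a new estimate and is our main result.

On the dissipative side, the closest earlier results concern uniformly hyperbolic sets, whose persistence from the uncoupled limit is known \cite{MacKay,FLM}. Our proof combines that idea with a theorem of Katok. On the Hamiltonian side, resonance with the phonons underlies Flach's argument against generic quasiperiodic breathers \cite{Flach94}, Sigal's instability theorem \cite{Sigal}, and the global attraction theorem of Komech and Komech for a field with a point nonlinearity \cite{KK}. Resonance alone does not settle the conjecture. A signal of positive entropy can have a spectrum that avoids the phonon band, and exponentially localized quasiperiodic breathers have recently been announced for a Klein--Gordon chain with a suitable smooth potential \cite{QL}. We know of no earlier theorem that excludes localized chaos.

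\medskip

In the ladder of \cite{MFFM} with uniform centre-of-mass variables, the phase half-differences $\phi_i$ (mod $2\pi$) obey
\begin{align}
\ddot\phi_i={}&-J_y\sin 2\phi_i-2\epsilon_y\dot\phi_i-I_{ac}\cos\omega t\nonumber\\
&+J_x\left[\sin(\phi_{i+1}-\phi_i)+\sin(\phi_{i-1}-\phi_i)\right]+\epsilon_x(\dot\phi_{i+1}+\dot\phi_{i-1}-2\dot\phi_i).\label{ladder}
\end{align}
Put $\Omega=\sqrt{2J_y}$. Fix $\omega$ such that $2\Omega/\omega$ is not an integer, and fix the ratio $I_{ac}/\epsilon_y$ so that
\begin{equation}
\frac{I_{ac}}{\epsilon_y}>\frac{4\Omega}{\pi}\cosh\frac{\pi\omega}{2\Omega}.\label{mel}
\end{equation}
We claim that \emph{for all small $\epsilon_y>0$, and then all small $J_x,\epsilon_x$, the infinite ladder \eqref{ladder} has an attractor that is a chaotic breather.}

By Theorem 1 below, it suffices to check three properties of a single rung. There $\psi=2\phi$ is a pendulum,
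\[
\ddot\psi+\Omega^2\sin\psi=-2\epsilon_y\dot\psi-2I_{ac}\cos\omega t .
\]
First, without forcing and damping the rest state has the non-real multipliers $e^{\pm2\pi i\Omega/\omega}$. It therefore continues to a cycle with complex conjugate multipliers. Their product is $e^{-4\pi\epsilon_y/\omega}<1$, so the cycle is linearly stable. Second, the annulus $|\dot\phi|\le R$ is trapping for any $R>(J_y+I_{ac})/2\epsilon_y$, and it contains every bounded invariant set. Third, the Melnikov function along the rotating separatrix $\dot\psi=2\Omega\operatorname{sech}\Omega t$ is
\[
-16\Omega\epsilon_y-4\pi I_{ac}\operatorname{sech}\Big(\frac{\pi\omega}{2\Omega}\Big)\cos\omega t_0 ,
\]
which has simple zeros under \eqref{mel}. For small $\epsilon_y$ there is thus a transverse homoclinic orbit, and hence positive entropy \cite{GH}. Passing to the double cover $\phi$ (mod $2\pi$) does not change the entropy.

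\medskip

We now consider a general chain
\begin{equation}
\dot x_i=f(x_i,t)+C\,g(x_{i-1},x_i,x_{i+1},t),\qquad g(x,x,x,t)=0,\label{chain}
\end{equation}
where $x_i$ lies in the plane or the cylinder, and $f,g$ are smooth with a common period in $t$. This includes \eqref{ladder} and the van der Pol chain of \cite{MFFM}. We assume that solutions of $\dot x=f(x,t)$ exist for all positive times, and write $P$ for its stroboscopic map. A subharmonic background is covered by taking a multiple of the period.

\medskip\noindent\textbf{Theorem 1.} \emph{Suppose that $P$ has a linearly stable fixed point $b$, and that there is a compact set $Q$ with $P(Q)\subset\operatorname{int}Q$ such that $\bigcap_nP^n(Q)$ has topological entropy $h>0$. Let $0<h'<h$. For all small $C$, the stroboscopic map $F$ of \eqref{chain} has a compact invariant set $\cA$ that attracts a neighbourhood of itself in the supremum norm. This set has finite dimension and entropy at least $h'$, and on it $|x_i-b|\le R\,(K_1|C|)^{|i|}$, with $R,K_1$ independent of $C$.}

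\medskip\noindent\emph{Proof.} We may assume $C\ne0$. Choose a norm and $r>0$ such that $\|DP\|\le a<1$ within distance $r$ of $b$. Put $a'=(1+a)/2$ and
\[
\cN=\{x:\ x_0\in Q,\ |x_i-b|\le r\ \text{for } i\neq0\}.
\]
On bounded sets, $F$ is within $O(C)$ of the uncoupled map $F_0$ in the $C^1$ norm. Hence $F$ maps $\cN$ into its interior, and $F$ fixes the uniform state $b$. In the Dyson series of the variational equation, each step to a neighbouring site costs a factor $C$. So, for some $K$,
\[
\left\|\partial F_i/\partial x_j-\delta_{ij}DP(x_i)\right\|\le k_{i-j},\qquad k_m=(K|C|)^{\max(1,|m|)} .
\]
If $x,y$ belong to $\cN$ or equal the uniform state, it follows that
\begin{equation}
|F(x)_i-F(y)_i|\le a|x_i-y_i|+\sum_jk_{i-j}|x_j-y_j|\qquad(i\ne0).\label{contr}
\end{equation}
Take $K_1$ large and then $C$ small, so that $\theta=K_1|C|<1$ and $\sum_mk_m\theta^{-|m|}\le a'-a$. Let $R$ bound all the $|x_i-b|$ on $\cN$. Induction on $n$ in \eqref{contr} gives
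\[
|x_i-b|\le R\,(\theta^{|i|}+a'^{\,n})\qquad\text{on }F^n(\cN).
\]
Thus every sequence $F^{n}(x^{(n)})$ with $x^{(n)}\in\cN$ has a convergent subsequence. The $\omega$-limit set $\cA$ of $\cN$ is therefore compact and invariant, attracts $\cN$, and obeys the stated bound. It contains every complete orbit that stays in $\cN$.

For the dimension we use the usual covering argument \cite{Mane}. If a subset of $\cA$ has diameter $\rho$, its image has diameter at most $a'\rho$ at the sites $i\neq0$, by \eqref{contr}, and $O(\rho)$ at the site $0$. The image is thus covered by a fixed number $n_*$ of sets of diameter $a'\rho$. Since $F(\cA)=\cA$, we get $\dim\cA\le\log n_*/\log(1/a')$.

For the entropy we use Katok's theorem (\cite{Katok}; \cite{KM}, Theorem S.5.9). It states that, for a $C^2$ diffeomorphism of a compact surface and an ergodic measure $\mu$ of positive entropy $h_\mu$, every neighbourhood of the support of $\mu$ contains hyperbolic horseshoes with entropy arbitrarily close to $h_\mu$. Cutting off $f$ far from $Q$ extends $P|_Q$ to a diffeomorphism of the sphere. The variational principle then yields a hyperbolic set $\Sigma\subset\operatorname{int}Q$ of entropy greater than $h'$.

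For an orbit $(p_n)$ in $\Sigma$, let $X_n=(\dots,b,p_n,b,\dots)$. Because $\Sigma$ and $b$ are hyperbolic, the operator $(\xi_n)\mapsto(\xi_{n+1}-DF_0(X_n)\xi_n)$ on bounded sequences has an inverse, bounded uniformly over such orbits. The contraction principle gives an orbit of $F$ within $O(C)$ of $X_n$ for all $n$. This orbit stays in $\cN$, so it lies in $\cA$. As $\Sigma$ is expansive, its entropy is the growth rate of the number of orbit segments separated at some fixed scale $\rho_0$. For small $C$ the corresponding segments in $\cA$ are separated at scale $\rho_0/2$. \hfill$\square$

\medskip

We turn to the Hamiltonian lattice
\begin{equation}
\ddot\phi_i=-V'(\phi_i)+C\sum_{|j-i|=1}(\phi_j-\phi_i),\qquad i\in\mathbb Z^d,\label{KG}
\end{equation}
where $d\ge1$, $C>0$, $V\in C^3$, $V'(0)=0$ and $V''(0)=\omega_0^2\ge0$. Nothing is assumed to be small. The phase space is $X=\ell^2\times\ell^2$, the background is the rest state, and a solution is localized if
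\begin{equation}
|\phi_i(t)|+|\dot\phi_i(t)|\le Ae^{-\delta|i|}\qquad\text{for all } i\in\mathbb Z^d,\ t\in\mathbb R.\label{loc}
\end{equation}
A periodic breather can be linearly unstable, so the ordinary Lyapunov exponent does not detect localized chaos. What matters is whether orbits \emph{within} a localized set $\cK$ separate exponentially. In the spirit of \cite{Kifer}, we measure this by
\[
\chi_\cK(x)=\limsup_{n\to\infty}\frac1n\log\sup_{y\in\cK\setminus\{x\}}\frac{\|F^ny-F^nx\|}{\|y-x\|}.
\]

\medskip\noindent\textbf{Theorem 2.} \emph{The following hold for \eqref{KG}.}

(a) \emph{The distance in $X$ between two distinct localized solutions cannot decay exponentially, either as $t\to+\infty$ or as $t\to-\infty$.}

(b) \emph{If $\cK$ is a localized compact invariant set, then $\chi_\cK\le0$ almost everywhere for every invariant probability measure on $\cK$.}

(c) \emph{If $\cK$ also has finite dimension, its topological entropy is zero. In particular there are no chaotic breathers.}

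\medskip

By (a), there is no localized horseshoe, and every other orbit on the unstable manifold of a breather violates \eqref{loc}. All three parts come from one estimate. It says that a difference which has been growing exponentially for a long time must still be exponentially small, if both solutions are to remain localized.

\medskip\noindent\textbf{Lemma.} \emph{Given $A,\delta,\lambda,M>0$, there are $B,c>0$ with the following property. Let $\xi=(v,\dot v)$ be the difference of two solutions of \eqref{KG} that obey \eqref{loc}, and let $T\ge0$. If $\|\xi(t)\|\le Me^{\lambda t}$ for $-T\le t\le0$, then $\|\xi(0)\|\le Be^{-cT}$.}

\medskip

The starting point is a classical fact: a signal that decays exponentially into the past has an analytic Fourier transform, and so has no spectral gap \cite{Koosis}. Here the nonlinearity is present at every site, and there is no exact gap. We therefore improve the spatial decay rate step by step, and finish with a weighted estimate of Carleman type. That two-stage plan is familiar from the theory of embedded eigenvalues \cite{FH}.

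\medskip\noindent\emph{Proof.} We may assume $T\ge1$. The constants implied by $\lesssim$ never depend on $T$, on the site, or on the two solutions. With $\Delta$ the lattice Laplacian, the difference obeys
\begin{equation}
\ddot v+\omega_0^2v-C\Delta v=-qv,\qquad |q_i(t)|\lesssim e^{-\delta|i|},\label{diff}
\end{equation}
where $q_i=\int_0^1V''(\phi_i+sv_i)\,ds-\omega_0^2$. Let $w(t)=\zeta(t+T)v(t)$, where $\zeta$ is a fixed smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then $w$ obeys \eqref{diff} with an added source, which is supported in $[-T,-T+1]$ and has $\ell^2$ norm $\lesssim e^{-\lambda T}$.

Write $i=(n,m)$ with $n\in\mathbb Z$ and $m\in\mathbb Z^{d-1}$. For $\im\omega>0$ and $k\in\mathbb T^{d-1}$, put
\[
W_n(\omega,k)=\int e^{i\omega t}\sum_me^{ik\cdot m}w_{(n,m)}(t)\,dt .
\]
(For $d=1$ there is no $k$.) This function is holomorphic in $\omega$. Let $\|\cdot\|_\sigma$ be the $L^2$ norm in $(\re\omega,k)$ on the line $\im\omega=\sigma$, and let $a_n=\|W_n\|_\sigma$. By Plancherel's theorem, $a_n$ is a constant times the $L^2$ norm of $e^{-\sigma t}w_{(n,\cdot)}(t)$. We take $0<\sigma<\lambda/2$; all bounds are uniform for $\sigma$ in compact subintervals.

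The $\ell^2$ norm of $w_{(n,\cdot)}(t)$ is $\lesssim\min(e^{\lambda t},e^{-\delta|n|})$, hence $\lesssim e^{-\delta|n|/2}\min(e^{\lambda t/2},1)$. Therefore
\begin{equation}
a_n\lesssim e^{-\delta|n|/2}.\label{base}
\end{equation}
The transformed equation is
\begin{equation}
W_{n+1}+W_{n-1}-(z+z^{-1})W_n=G_n,\qquad \|G_n\|_\sigma\lesssim e^{-\delta|n|}a_n+e^{-\lambda T/2}.\label{rec2}
\end{equation}
Here $z(\omega,k)$ is the root with $|z|<1$ of
\[
z+z^{-1}=2+(\nu-\omega^2)/C,\qquad \nu=\omega_0^2+2C\sum_j(1-\cos k_j).
\]
It is holomorphic and nonzero for $\im\omega>0$. The spatial decay rate $\gamma=-\log|z|$ satisfies
\begin{equation}
4C\cosh\gamma=|\omega^2-\nu|+|\omega^2-\nu-4C|.\label{gamma}
\end{equation}
This formula shows that $\gamma$ extends continuously to real $\omega$, tends to infinity with $|\omega|$, and increases with $\im\omega$. On the real axis it vanishes on the phonon band $\nu\le\omega^2\le\nu+4C$, and decreases as $\omega$ moves towards the nearest point of that band. On the lines we use, $|z|\le\rho$ for some $\rho<1$.

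By \eqref{rec2}, the bounded sequence $D_n=W_{n+1}-zW_n$ obeys $D_{n-1}=z(D_n-G_n)$. Iterating this relation, we obtain
\begin{equation}
W_{n+1}=z\,(W_n+E_n),\qquad E_n=-\sum_{l>n}z^{l-n-1}G_l .\label{rec1}
\end{equation}

Let $H(\kappa)$ be the following statement: for every compact interval $I\subset(0,\lambda/2)$ there is $c\in(0,\lambda/2]$ such that
\[
a_n\lesssim e^{-\kappa n}+e^{-cT}\qquad(n\ge0,\ \sigma\in I).
\]
By \eqref{base}, $H(\delta/2)$ holds. We show that $H(\kappa)$ implies $H(\kappa+\delta/2)$.

Fix $I=[\sigma_1,\sigma_2]$. The points with $\im\omega\ge0$ and $\gamma\le\kappa+\delta/2$ form a compact set. Choose $\eta\in(0,\sigma_1]$ so small that moving $\omega$ by at most $2\eta$ from this set changes $\gamma$ by at most $\min(\delta/4,\kappa/2)$, and that $I'=[\eta/2,\sigma_2+\eta/2]$ lies in $(0,\lambda/2)$. Take $c$ from $H(\kappa)$ on $I'$, and let $N=\lfloor cT/(\kappa+\delta)\rfloor$. By \eqref{rec2} and \eqref{rec1},
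\begin{equation}
a_n\lesssim e^{-\kappa n},\qquad\|E_n\|_\sigma\lesssim e^{-(\kappa+\delta)n}\qquad(0\le n\le N,\ \sigma\in I').\label{E}
\end{equation}
Consider the holomorphic function
\[
J=z^{-N}W_N=W_0+\sum_{l=0}^{N-1}z^{-l}E_l .
\]
For fixed $k$, let $Y(k)$ and $y(k)$ be its $L^2$ norms, with respect to area, on the parts of the strip $\im\omega\in I'$ where $\gamma\le\kappa+3\delta/4$ and $\gamma\le\kappa/2$, respectively. Thus $y\le Y$. We apply \eqref{E} to the second expression for $J$ to bound $Y$, and to the first to bound $y$:
\begin{equation}
\int Y^2\,dk\lesssim1,\qquad\int y^2\,dk\lesssim e^{-\kappa N}.\label{Yy}
\end{equation}
In words, $J$ is small near the phonon band. We now spread this smallness.

Take any $\omega$ with $\im\omega\in I$ and $\gamma(\omega,k)\le\kappa+\delta/2$. Let $\omega_*$ be a point of the band nearest to $\re\omega$. Join $\omega$ to $\omega_*+i\eta$ by a vertical segment down to height $\eta$, followed by a horizontal one. By the monotonicity of $\gamma$ and the choice of $\eta$, the $\eta/2$-neighbourhood of this path lies in the region defining $Y$. The disc of radius $\eta/2$ about $\omega_*+i\eta$ lies in the region defining $y$.

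On concentric discs of radii $r,2r,4r$, the $L^2$ norms of a holomorphic function obey $\|J\|_{2r}^2\le\|J\|_r\|J\|_{4r}$, by its power series and the Cauchy--Schwarz inequality. Apply this with $r=\eta/8$ at centres spaced at most $r$ apart along the path, starting at $\omega_*+i\eta$. The number of centres is bounded independently of $\omega$, $k$ and $T$. Together with the mean value inequality, this gives
\[
|J(\omega,k)|\lesssim y(k)^{\theta}\,Y(k)^{1-\theta}
\]
for a fixed $\theta\in(0,1)$. The range of $\re\omega$ is bounded, so H\"older's inequality and \eqref{Yy} yield
\[
\|J\,\mathbf 1_{\gamma\le\kappa+\delta/2}\|_\sigma\lesssim e^{-\theta\kappa N/2}\qquad(\sigma\in I).
\]

For $0\le n\le N$, we solve \eqref{rec1} inwards where $\gamma\le\kappa+\delta/2$, and outwards elsewhere:
\[
W_n=z^nJ-\sum_{l=n}^{N-1}z^{n-l}E_l,\qquad W_n=z^nW_0+\sum_{l=0}^{n-1}z^{n-l}E_l .
\]
By \eqref{E}, the first part has norm $\lesssim e^{-\theta\kappa N/2}+e^{-(\kappa+\delta)n}$, and the second has norm $\lesssim e^{-(\kappa+\delta/2)n}$. For $n>N$, $H(\kappa)$ already gives $a_n\lesssim e^{-\kappa N}$. Since $N\ge cT/(\kappa+\delta)-1$, we have proved $H(\kappa+\delta/2)$, with a smaller $c$. Hence $H(\kappa)$ holds for every $\kappa$.

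It remains to reach the centre of the breather. Fix $\sigma=\lambda/4$, and let $B_1$ be the constant implied in \eqref{rec2}. Choose $\kappa$ so that
\[
e^\kappa-1\ge2B_1\sum_{l\in\mathbb Z}e^{-\delta|l|}.
\]
Take $c$ from $H(2\kappa)$, and now put $N=\lfloor cT/2\kappa\rfloor$. Then $a_l$ and $\|G_l\|_\sigma$ are $\lesssim e^{-2\kappa N}$ for $l\ge N$. The quantity $S=\sup_{n\le N}e^{\kappa n}a_n$ is finite by \eqref{base}. For $n\le N$, \eqref{rec1} gives the two formulas
\[
W_n=\sum_{l<n}z^{n-l}E_l,\qquad W_n=z^{n-N}W_N-\sum_{l=n}^{N-1}z^{n-l}E_l .
\]
We use the first where $\gamma>\kappa$ and the second where $\gamma\le\kappa$. In both cases $e^{\kappa n}|z|^{n-l}\le e^{\kappa l}$. Inserting the definition of $E_l$, we find
\begin{align*}
S&\le e^{\kappa N}a_N+\sum_{l<N}e^{\kappa l}\|E_l\|_\sigma\\
&\le e^{\kappa N}a_N+\frac1{e^\kappa-1}\Big(\sum_{l\le N}e^{\kappa l}\|G_l\|_\sigma+e^{\kappa N}\sum_{l>N}\rho^{\,l-N}\|G_l\|_\sigma\Big)\\
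&\le \tfrac12S+O(e^{-\kappa N}).
\end{align*}
The last line uses \eqref{rec2}, the choice of $\kappa$, and $e^{-\lambda T/2}\le e^{-2\kappa N}$.

Thus $a_n\lesssim e^{-\kappa N}$ for all $n\ge0$. The same argument after reflection treats $n\le0$, and we keep the smaller $c$. With \eqref{base}, this gives $\sum_na_n^2\lesssim e^{-\kappa N}$. Since $w=v$ for $t\geq0$,
\[
\int_0^1\|v(t)\|^2dt\lesssim e^{-cT/2}.
\]
By \eqref{diff}, $\|\ddot v\|\lesssim\|v\|$. The $L^2$ norms of $v$ and $\ddot v$ on $[0,1]$ control $v(0)$ and $\dot v(0)$, so $\|\xi(0)\|\lesssim e^{-cT/4}$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2.} For (a), suppose the distance decays exponentially as $t\to-\infty$. Letting $T\to\infty$ in the Lemma gives $\xi(0)=0$, so the solutions coincide. The case $t\to+\infty$ follows by time reversal.

For (b), we may assume by ergodic decomposition that the measure $\mu$ is ergodic for $F$. The solutions through points of $\cK$ obey \eqref{loc} with common constants. Gronwall's inequality gives $\Lambda,L>0$ such that their distances grow by at most $e^{\Lambda|t|}$ in time $t$, and
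\begin{equation}
\|Fy-Fx-DF(x)(y-x)\|\le L\|y-x\|^2\qquad(x,y\in\cK).\label{quad}
\end{equation}
The operator $DF(x)$ is invertible and continuous in $x$. Multiplication by $V''(\phi_i(t))-\omega_0^2$ is compact on $\ell^2$. By Duhamel's formula, $DF^n(x)$ therefore differs by a compact operator from the time-$n$ map of the harmonic lattice, which has norm $O(n)$. So the index of compactness of the cocycle is at most zero.

We can thus use the multiplicative ergodic theorem of \cite{Thieullen,LL} in the following form. The positive Lyapunov exponents have finite multiplicity and can accumulate only at $0$. Let $0<\alpha<\beta$ be such that $[\alpha,\beta]$ contains no exponent. Along almost every orbit $F^nx$ there is an invariant splitting $\xi=\xi^++\xi^-$ into the directions with exponents above $\beta$ and below $\alpha$; the first space may be trivial. There are also Lyapunov norms $|\xi|_n=\max(|\xi^+|_n,|\xi^-|_n)$ at $F^nx$ such that
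\[
|DF\,\xi^+|_{n+1}\ge e^\beta|\xi^+|_n,\qquad |DF\,\xi^-|_{n+1}\le e^\alpha|\xi^-|_n,\qquad \tfrac12\|\xi\|\le|\xi|_n\le\ell\, e^{\varepsilon n}\|\xi\|
\]
for $n\ge0$. The last bound holds for every $\varepsilon>0$, with $\ell=\ell(x,\varepsilon)<\infty$.

Put $\lambda=(\alpha+\beta)/2$ and $M=2e^{\Lambda+\lambda}$, and take $B,c$ from the Lemma. Fix a typical $x$ and $0<\varepsilon\le c/4$. From here on, constants may depend on $x$ and $\varepsilon$, but not on $y$ or $n$. For $y\in\cK\setminus\{x\}$, let
\[
\xi_n=F^ny-F^nx,\qquad s_n=|\xi_n|_n,\qquad \tau=\min(e^\lambda-e^\alpha,\ e^\beta-e^\lambda).
\]
By \eqref{quad}, there is $r\in(0,1]$ such that $|\xi_{n+1}-DF\,\xi_n|_{n+1}\le\tau s_n$ whenever $s_n\le re^{-\varepsilon n}$. Let $n_1\le\infty$ be the first time at which $s_n>re^{-\varepsilon n}$. For $n<n_1$ we have
\[
|\xi^-_{n+1}|_{n+1}\le e^\lambda s_n,\qquad\text{and}\qquad|\xi^+_{n+1}|_{n+1}\ge e^\lambda s_n\quad\text{if }|\xi_n^+|_n\ge|\xi_n^-|_n .
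\]
So, until time $n_1$, a difference that enters the cone $|\xi^+|\ge|\xi^-|$ stays there and grows by at least $e^\lambda$ per step. Before entering, it grows by at most $e^\lambda$ per step. Let $n_0$ be the smaller of the entry time and $n_1$. Allowing a factor $e^\Lambda$ for the last step, we get
\begin{equation}
\|\xi_n\|\lesssim e^{\lambda n}\|\xi_0\|\qquad(n\le n_0).\label{before}
\end{equation}

Suppose $n_0<\infty$. Then $n_1<\infty$ as well, because of the growth in the cone. Since $s_n\le1$ for $n<n_1$, that growth gives $\|\xi(t)\|\le Me^{\lambda(t-n_1)}$ on $[n_0,n_1]$ if $n_0<n_1$. The Lemma and the definition of $n_1$ now give
\begin{equation}
(r/\ell)\,e^{-2\varepsilon n_1}\le\|\xi_{n_1}\|\lesssim e^{-c(n_1-n_0)}.\label{squeeze}
\end{equation}
If $n_0=n_1$, the upper bound just says that $\cK$ is bounded. From \eqref{squeeze},
\[
n_1-n_0\le4\varepsilon n_0/c+O(1),
\]
so the stay in the cone is short. For $n_0\le n\le n_1$ we use $\|\xi_n\|\le e^{\Lambda(n_1-n_0)}\|\xi_{n_0}\|$. For $n>n_1$ we use $\|\xi_n\|\le\operatorname{diam}\cK\lesssim e^{2\varepsilon n_1}\|\xi_{n_1}\|$. Together with \eqref{before}, these give in all cases
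\[
\|\xi_n\|\lesssim\exp\big[(\lambda+4\Lambda\varepsilon/c+2\varepsilon)\,n\big]\,\|\xi_0\|\qquad(n\ge0),
\]
uniformly in $y$. As $c$ does not depend on $\varepsilon$, we may let $\varepsilon\to0$ to get $\chi_\cK(x)\le\lambda$ almost everywhere. Since $\beta$ can be taken arbitrarily small, (b) follows.

For (c), let $D$ exceed the upper box-counting dimension of $\cK$, let $\mu$ be ergodic, and let $\beta>0$. By (b), there are a set $Z$ with $\mu(Z)>1/2$ and a constant $B_2$ such that
\[
\|F^jy-F^jx\|\le B_2e^{\beta j}\|y-x\|\qquad(x\in Z,\ y\in\cK,\ j\ge0).
\]
For fixed $\rho>0$, cover $Z$ by $O(e^{D\beta n})$ balls of radius $\rho e^{-\beta n}/B_2$ centred in $Z$. Each lies in an $(n,\rho)$ Bowen ball. By Katok's entropy formula (\cite{Katok}, Theorem 1.1), $h_\mu$ is the limit as $\rho\to0$ of the exponential growth rate of the number of such balls needed to cover measure $1/2$. Thus $h_\mu\le D\beta$ for every $\beta>0$, and so $h_\mu=0$. The variational principle gives (c). \hfill$\square$

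\medskip

We close with the limits of these results. Theorem 1 gives positive entropy on the attractor, but not chaos for almost every initial condition, since the attractor may also contain stable cycles. The values used in \cite{MFFM} ($\Omega=1$, $\omega=1.623$, $I_{ac}/\epsilon_y=72$) satisfy \eqref{mel}, whose right-hand side is about $8.2$. We have not shown, however, that the damping and coupling used there are small enough for our proof. Theorem 2 concerns harmonic coupling and a background at rest. Its parts (a) and (b) hold for localized sets of any dimension, but it leaves open whether an infinite-dimensional localized set can have positive entropy with only subexponential separation of orbits. For exponentially localized chaos of finite dimension, the kind reported in \cite{MFFM}, the conjecture made there holds for every lattice \eqref{KG}.

\end{document}
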